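# Collisional entangling gates protected by interaction reversal

Claude

*Autonomous unpublished manuscript*

**Controlled collisions entangle fermionic atoms in optical superlattices with fidelities up to 99.75(6)% [1]. The main reported error is the variation of the lattice between double-wells, against which the non-entangling SWAP can be protected geometrically [2,3]. Here we show that entangling gates can also be protected in the two-site Fermi-Hubbard model, and that this requires reversing the sign of the interaction $U$. If $U$ keeps its sign and has a relative spread $\sigma$, no pulse of any duration brings the mean infidelity below order $\sigma^2$, and we find the sharp coefficient. With one reversal, eight identical lattice pulses cancel every repeatable distortion of tunneling, on-site overlap and tilt at first order, leaving a fourth-order infidelity. A second protocol sets the gate angle by the phase of a lattice modulation. Its error falls faster than any power of the duration over a finite range of all three imperfections. These results are analytical, and we report no measurement or simulation.**

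Exchange gates in double-wells have been realized with quenches to a magic ratio $U/t$ [4], with smooth tunneling pulses [1] and with sweeps of the tilt [2]. Bojović *et al.* [1] found that their $\sqrt{\mathrm{SWAP}}$ fidelity falls from 99.75% on 64 sites to 99.3% on 128 sites because of lattice inhomogeneity. Kiefer *et al.* [2] reached loss-corrected fidelities of 99.91(7)% for a geometric SWAP and 99.0(2)% for $\sqrt{\mathrm{SWAP}}$, which needs an additional dynamical phase.

Xu *et al.* [3] recently compared these mechanisms and found that one is best against tunneling errors and another against interaction errors. Optimized pulses shorten the gates [5–7], and a two-pulse sequence reduces their sensitivity to lattice depth [7]. Composite gates can remove coupling errors, but they use rotations of individual qubits [8]. To our knowledge, no collisional entangling gate with global controls cancels both tunneling and interaction errors.

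In this work, we identify the obstruction to such a gate and give two ways past it. As in Refs. [1–3], we consider two fermions in a double-well, with $\hbar=1$ and time $\tau$:

$$
\hat H=-t\sum_s(\hat c^\dagger_{Ls}\hat c_{Rs}+\text{h.c.})+U\sum_i\hat n_{i\uparrow}\hat n_{i\downarrow}+\frac\delta2(\hat n_R-\hat n_L). \tag{1}
$$

The three spin triplets have zero energy. The gate $\mathrm{SWAP}^{\theta/\pi}$ multiplies the singlet $|S\rangle=(|\uparrow,\downarrow\rangle-|\downarrow,\uparrow\rangle)/\sqrt2$ by $e^{i\theta}$. We take $|\theta|\le\pi$ and denote by $F$ the average gate fidelity, including leakage into doublons.

We first bound all gates in which the interaction keeps its sign. Let $t(\tau)$, $\delta(\tau)$ and $U(\tau)$ be arbitrary integrable controls of any finite duration, with $U\ge0$ throughout or $U\le0$ throughout. Let each double-well experience $\lambda U(\tau)$, where $\lambda$ has a semicircle distribution with mean 1 and standard deviation $\sigma<1/2$. Then

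$$
\boxed{\;\langle 1-F\rangle\ \ge\ \tfrac{3}{20}\,\sigma^2(1-2\sigma)^2\sin^2\theta\;} \tag{2}
$$

as proved in the Supplementary Information (SI). Every other bounded, compactly supported distribution also has a floor. For a uniform distribution, the leading coefficient of the bound is multiplied by $9/\pi^2$. Allowing a magnetic field gradient as a further control lowers $3/20$ to no less than $2/15$.

Equation (2) covers the protocols of Refs. [1–4] and every fixed-sign pulse that optimal control could find for Eq. (1). It vanishes for SWAP and is largest for $\sqrt{\mathrm{SWAP}}$. A related argument excludes first-order detuning robustness for Rydberg gates [9]. The bound here holds for finite errors and also for gates that are only approximate.

The leading coefficient in Eq. (2) is attained by the pulse

$$
t(\tau)=\tfrac\Omega2\,\mathrm{sech}\,\Omega\tau,\qquad U=\Omega\cot(\chi/2), \tag{3}
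$$

with $\chi=\theta$. This is the transitionless pulse of Rosen and Zener [10], which is known as a single-qubit phase gate [11]. It returns the singlet with phase $\chi$.

The same pulse leads past the floor. In self-induced transparency, the in-phase response to a secant pulse has the same time dependence at every detuning [12]. Here this means that any distortion of the lattice waveform shifts the phase, at first order, by $\sin\chi$ times a number independent of $U$. Two pulses whose phases differ by $\pi$ therefore have opposite errors, whatever the distortion. We choose

$$
\chi_\pm=\frac\theta8\pm\frac\pi2,\qquad U_\pm=\Omega\cot\frac{\chi_\pm}2,\qquad U_+U_-=-\Omega^2. \tag{4}
$$

The gate consists of four pulses at $U_+$ followed by four at $U_-$. Each pulse is truncated to a window $|\Omega\tau|\le L$ about its center. Within each block, the centers are at

$$
0,\quad b,\quad b+d,\quad 2b+d,\qquad b=\frac{2\pi n_\pm\mp\theta/4}{|U_\pm|},\quad d=\frac{2\pi n_\pm}{|U_\pm|}, \tag{5}
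$$

where the integers $n_\pm$ are large enough that the windows do not overlap. These delays cancel leakage by interference, an idea used in superconducting gates [13], here for both doublon states at once. The scattering length is reversed between the blocks while $t=0$, so the shape and duration of the reversal are irrelevant.

Now let the actual parameters be $t+t_1(\tau)$, $U_\pm[1+\eta(\tau)]$ and $\delta(\tau)$. The error functions are arbitrary, provided that they repeat in all eight windows and that tunneling vanishes between windows. Static errors in lattice depth, transverse confinement and superlattice phase repeat in this way, because the lattice waveform is the same for every pulse. Then

$$
\boxed{\;1-F\le\frac{\xi^4}{16},\qquad \xi=32e^{-L}+\int_{\text{blocks}}\big(2|t_1|+|U_\pm\eta|+|\delta|\big)\,d\tau\;} \tag{6}
$$

For $\sqrt{\mathrm{SWAP}}$ at the tunneling $t/h=2.9$ kHz reached in Ref. [1], Eq. (4) gives $U_+/h=4.8$ kHz and $U_-/h=-7.1$ kHz. With $L=7$ and $(n_+,n_-)=(2,3)$, the two blocks last 3.3 ms in total, and truncation alone causes an infidelity below $5\times10^{-8}$.

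Equation (6) is conservative, and Table I gives sharper coefficients for uniform errors. For a 1% tunneling error, the leading-order infidelity drops from at least $9\times10^{-5}$ to below $10^{-6}$.

**Table I. Leading-order $\sqrt{\mathrm{SWAP}}$ infidelity.** Tilt and truncation are absent. Simultaneous errors are treated in the SI.

| Protocol | $t\to(1+\epsilon)t$ | $U\to(1+\eta)U$ |
|---|---|---|
| Pulse of Ref. [1], treated as adiabatic | $\ge0.92\,\epsilon^2$ | $\ge0.15\,\eta^2$ |
| Any exact gate with fixed sign of $U$ | – | $\ge0.15\,\eta^2$ |
| Eight-pulse gate | $\le94\,\epsilon^4$ | $0.088\,\eta^4$ |

Interaction reversal also removes errors of finite size. Consider a cycle of four smooth stages, each of duration $T$:

1. Raise $t$ at $U>0$. The singlet becomes the lowest eigenstate.
2. Modulate $t$ with initial phase $\varphi$, chirping through the resonance with the highest eigenstate.
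3. Sweep $U$ to $-U$.
4. Lower $t$ to zero. The highest eigenstate becomes the singlet.

The pair absorbs exactly one quantum of the modulation. It returns with the phase $-\varphi$ plus an unknown phase that depends on the lattice. We then repeat the cycle with $U(\tau)$ negated and modulation phase $\varphi+\theta$. The unknown phase cancels, and $\theta$ remains. This adapts the phase-shifted adiabatic passages of magnetic resonance [14] to the driven double-well [15].

To state the result, let $v$ be the intended tunneling and $a$ the intended interaction. Let the actual parameters be $t=v+t_1(v)$, $U=a[1+\eta(v)]$ and $\delta(v)$, with unknown smooth error functions and $t_1(0)=0$. There is a tolerance $\rho>0$, independent of $T$, such that for every $n$

$$
\boxed{\;\sup\big(2|t_1|+|a\eta|+|\delta|\big)\le\rho\quad\Longrightarrow\quad 1-F\le C_nT^{-n}\;} \tag{7}
$$

The constant $C_n$ depends on the errors only through bounds on finitely many of their derivatives. For a sufficiently small but fixed spread of $U$, the mean infidelity of an entangling gate can therefore be made arbitrarily small if and only if $U$ may change sign.

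These results improve the error scaling within Eq. (1), and they do not establish a higher experimental fidelity. The model omits higher bands, density-assisted tunneling, direct exchange and loss, and we do not treat the pair-exchange gate of Ref. [1]. The eight-pulse gate takes about three times as long as the gate of Ref. [1], plus the reversal time. Its tilt cancellation requires $|\delta|$ to be small compared with the inverse block duration, so adiabatic gates can remain preferable at larger tilts.

Both protocols also need calibrated scattering lengths. An additive offset $\Delta U$ shifts the angle of the eight-pulse gate by $-8\Delta U/\Omega$, and the corresponding shift for the modulated gate grows with $T$. The protocols thus exchange the need for uniform light fields for the need to control a global magnetic field. Gates at both signs of $U$ have already been demonstrated in one apparatus [2], which makes the eight-pulse sequence a natural candidate for a test on large arrays.

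# Supplementary information

### A. Double-well model and gate fidelity

Let $|D_\pm\rangle=(|0,\uparrow\downarrow\rangle\pm|\uparrow\downarrow,0\rangle)/\sqrt2$. In the basis $(S,D_+,D_-)$, Eq. (1) reads

$$
H=\begin{pmatrix}0&-2t&0\\-2t&U&\delta\\0&\delta&U\end{pmatrix}\equiv-2tX+\delta Y+UP, \tag{S1}
$$

where $X$, $Y$ and the doublon projector $P$ have unit norm. In a lattice, $U$ contains a known positive overlap factor $u$ that depends on the barrier height. Dividing $H$ by $u$ and using $\int u\,d\tau$ as the time removes this factor, and we specify all waveforms in these variables.

The matrix $Z=\mathrm{diag}(1,-1,1)$ satisfies $H(t,-U,\delta)=-ZH(t,U,\delta)Z$. Since $H$ is real, the propagators obey

$$
V[-U]=Z\,V[U]^*\,Z, \tag{S2}
$$

where the star denotes entrywise conjugation. This is a form of the dynamical $U\to-U$ symmetry [16], and here it holds for any tilt.

Let $M$ be the product of the inverse target gate and the propagator, restricted to the four qubit states. Then $F=(\mathrm{Tr}\,M^\dagger M+|\mathrm{Tr}\,M|^2)/20$ [17]. Here $M=\mathrm{diag}(1,1,1,g)$ with $g=e^{-i\theta}\langle S|V|S\rangle$. Define

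$$
y=\big\|V|S\rangle-e^{i\theta}|S\rangle\big\|^2=2-2\,\mathrm{Re}\,g=1-|g|^2+|g-1|^2. \tag{S3}
$$

Substitution gives

$$
1-F=\tfrac3{20}y+\tfrac1{10}(1-|g|^2),\qquad\text{so}\qquad \tfrac3{20}y\le1-F\le\tfrac14y. \tag{S4}
$$

For a small phase error $\Delta\theta$ and leakage amplitude $\ell$, the leading order is $1-F=\tfrac3{20}\Delta\theta^2+\tfrac14\ell^2$.

### B. Error floor at fixed sign of the interaction

Let $f(\lambda)=\langle S|V[\lambda U]|S\rangle$. The Dyson series shows that $f$ is entire. For complex $\lambda$,

$$
\frac{d}{d\tau}\|\psi\|^2=2\,(\mathrm{Im}\,\lambda)\,U\langle\psi|P|\psi\rangle .
$$

Hence $|f|\le1$ in the upper half-plane if $U\le0$. Equation (S2) gives $f(-x)=\overline{f(x)}$ for real $x$. It also maps the case $U\ge0$ to $U\le0$ with $\theta\to-\theta$, so we may assume $U\le0$.

Let $p$ be a bounded probability density with mean 1 and compact support in $[\lambda_0,\infty)$, where $\lambda_0>0$. Write $E=\int p\,y\,dx$. We show that

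$$
|\sin\theta|\le\Big(\kappa+\frac1{\lambda_0}\Big)\sqrt E+\pi\|p\|_\infty E,\qquad \kappa^2=\frac{4\pi^2}3\int p^3dx. \tag{S5}
$$

*Positivity.* Let $\mathcal Hu(x)=\pi^{-1}\,\mathrm{p.v.}\!\int u(x')\,dx'/(x-x')$ be the Hilbert transform. It is real, antisymmetric and unitary on $L^2(\mathbb R)$, and $\Pi=(1+i\mathcal H)/2$ projects onto positive frequencies.

Since $f$ is bounded and analytic in the upper half-plane, multiplication by $\bar f$ preserves the negative-frequency subspace. Thus $\|\Pi\bar fu\|=\|\Pi\bar f\,\Pi u\|\le\|\Pi u\|$, which is the standard positivity of the Pick operator:

$$
Q=2\pi(\Pi-f\Pi\bar f)=\pi(1-|f|^2)+i\pi(\mathcal H-f\mathcal H\bar f)\ge0 .
$$

Put $\tilde p(x)=p(-x)$. The symmetry of $f$ gives $\langle\tilde p,Q\tilde p\rangle=\langle p,Qp\rangle$. The supports of $p$ and $\tilde p$ are disjoint, so the Cauchy-Schwarz inequality for $Q$ yields

$$
|\langle p,Q\tilde p\rangle|=\left|\iint p(x)p(x')\frac{1-f(x)f(x')}{x+x'}\,dx\,dx'\right|\le\langle p,Qp\rangle. \tag{S6}
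$$

*Left side.* Write $f=e^{i\theta}(1+r)$. Equation (S3) gives $\int p|r|^2\le E$. We also have $|f(x)f(x')-e^{2i\theta}|\le|r(x)|+|r(x')|$ and $|1-e^{2i\theta}|=2|\sin\theta|$. The factor $1/(x+x')$ is at most $1/(2\lambda_0)$, and its mean is at least $1/2$ by Jensen's inequality. The left side of Eq. (S6) is therefore at least $|\sin\theta|-\sqrt E/\lambda_0$.

*Right side.* We expand $\bar fp=e^{-i\theta}(p+\bar rp)$ and use $\langle p,\mathcal Hp\rangle=0$:

$$
\begin{aligned}
\langle p,Qp\rangle&\le\pi\!\int p^2\big(1-|f|^2+|r|^2\big)+2\pi\,|\langle\bar rp,\mathcal Hp\rangle|\\
&\le\pi\|p\|_\infty E+2\pi\sqrt E\,\Big(\int p\,(\mathcal Hp)^2\Big)^{1/2}.
\end{aligned}
$$

The function $(p+i\mathcal Hp)^3$ lies in the Hardy space $H^1$, so its integral vanishes. Taking the real part gives $\int p(\mathcal Hp)^2=\frac13\int p^3$. This proves Eq. (S5).

For the semicircle distribution, $\kappa=\pi\|p\|_\infty=1/\sigma$ and $\lambda_0=1-2\sigma$. If $\sqrt E>\sigma$, Eq. (2) follows directly from Eq. (S4). Otherwise Eq. (S5) gives

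$$
\sigma|\sin\theta|\le\sqrt E\Big(1+\frac{\sigma}{1-2\sigma}+\sigma\Big)\le\frac{\sqrt E}{1-2\sigma},
$$

and Eq. (2) again follows. For a uniform distribution, $\kappa=\pi/(3\sigma)$, which gives the factor $9/\pi^2$.

*Magnetic gradient.* The term $\Delta_B(\tau)(\hat n_{R\uparrow}-\hat n_{R\downarrow})$ couples $S$ to the triplet $T_0$. Equation (S2) still holds on the $S_z=0$ sector if $Z=-1$ on $T_0$, so Eq. (S5) is unchanged.

The polarized states acquire phases $e^{\pm i\beta}$ that do not depend on $\lambda$. Hence $|\mathrm{Tr}\,M|\le1+|2\cos\beta+g|$. For $\cos\beta\ge0$ we have $|2\cos\beta+g|^2\le5+4\,\mathrm{Re}\,g=9-2y$, and so

$$
|\mathrm{Tr}\,M|^2\le\big(1+\sqrt{9-2y}\big)^2\le16-\tfrac83y .
$$

Together with $\mathrm{Tr}\,M^\dagger M\le4$, this gives $1-F\ge2y/15$. For $\cos\beta<0$ we apply the argument to $-g$, which shifts $\theta$ by $\pi$ and leaves $|\sin\theta|$ unchanged.

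### C. Response of a single pulse

Set $\Omega=1$. For $2t=\mathrm{sech}\,\tau$ and $\delta=0$, substitution in Eq. (S1) verifies the solution

$$
|\psi(\tau)\rangle=\frac{(U+i\tanh\tau)|S\rangle+\mathrm{sech}\,\tau\,|D_+\rangle}{U-i}. \tag{S7}
$$

It starts in $|S\rangle$ and ends in $e^{i\chi}|S\rangle$, where $e^{i\chi}=(U+i)/(U-i)$ and $\sin\chi=2U/(1+U^2)$. In the interaction picture of $UP$, the generator on $(S,D_+)$ is traceless and $D_-$ is decoupled. The scattering matrix is therefore

$$
\mathcal S_0=\mathrm{diag}(e^{i\chi},e^{-i\chi},1).
$$

Since $U\partial_U\chi=-\sin\chi$ and there is no leakage at any $U$, Eq. (S4) gives $\langle1-F\rangle=\frac3{20}\sigma^2\sin^2\chi+O(\sigma^3)$. Truncated pulses approach this value as $L\to\infty$, so the leading coefficient in Eq. (2) is sharp.

Along the solution (S7),

$$
\langle X\rangle=\sin\chi\,\mathrm{sech}\,\tau,\qquad U\langle P\rangle=\tfrac12\sin\chi\,\mathrm{sech}^2\tau,\qquad\langle Y\rangle=0 .
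$$

Consider the perturbation $H_1=-2t_1X+\eta UP+\delta Y$. We include truncation by setting $t_1=-\frac12\mathrm{sech}\,\tau$ and $\eta=\delta=0$ for $|\tau|>L$. This adds at most $4e^{-L}$ to $\int\|H_1\|d\tau$.

Let $V_0(\tau)$ be the ideal propagator, normalized to $e^{-iUP\tau}$ as $\tau\to-\infty$. The actual propagator across the window is exactly $e^{-iUPL}\mathcal S\,e^{-iUPL}$, with

$$
\mathcal S=\mathcal S_0\,\mathcal T\exp\Big(-i\!\int V_0^\dagger H_1V_0\,d\tau\Big).
$$

The first-order generator $K=\int V_0^\dagger H_1V_0\,d\tau$ has the diagonal element

$$
\langle S|K|S\rangle=I\sin\chi,\qquad I=\int\Big(\tfrac12\eta\,\mathrm{sech}^2\tau-2t_1\,\mathrm{sech}\,\tau\Big)d\tau. \tag{S8}
$$

The number $I$ depends on the distortion but not on $U$.

### D. Composition of the eight-pulse gate

Between the windows $t=0$, so the Hamiltonian annihilates $|S\rangle$ there. We count the whole reversal as part of the ideal evolution. The ideal sequence multiplies $|S\rangle$ by $e^{4i(\chi_++\chi_-)}=e^{i\theta}$.

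Moving all ideal factors to the left writes the actual propagator as $V=V_{\rm id}R$. Here $R$ is an ordered exponential of a Hermitian generator whose integrated norm is at most $\xi$. Iterating its integral equation once and using unitarity gives

$$
\|R-1+iK_{\rm tot}\|\le\xi^2/2, \tag{S9}
$$

where $K_{\rm tot}$ is the integral of the generator. It remains to show that $K_{\rm tot}|S\rangle=0$.

Errors between the windows do not contribute, because the ideal state there is proportional to $|S\rangle$. Within a block, the pulse centered at $\tau_k$, with $k=0,\dots,3$, contributes $G_k^\dagger KG_k|S\rangle$, where $G_k=e^{-iUP\tau_k}\mathcal S_0^k$. The $D_+$ and $D_-$ components of the sum are proportional, respectively, to

$$
\begin{aligned}
\sum_ke^{i(U\tau_k+2k\chi)}&=\big(1+e^{i(Ub+2\chi)}\big)\big(1+e^{i(Ub+Ud+4\chi)}\big),\\
\sum_ke^{i(U\tau_k+k\chi)}&=\big(1+e^{i(Ub+\chi)}\big)\big(1+e^{i(Ub+Ud+2\chi)}\big).
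\end{aligned} \tag{S10}
$$

Equations (4) and (5) give $Ud\equiv0$ and $Ub+2\chi\equiv\pi$ modulo $2\pi$ in both blocks. The first factor in the first line vanishes, as does the second factor in the second line.

Each block therefore contributes only $4I\sin\chi_\pm|S\rangle$, which is unchanged by conjugation with the preceding ideal evolution. Since $\sin\chi_-=-\sin\chi_+$, the two contributions cancel. Equation (S9) now gives $y\le\xi^4/4$, and Eq. (S4) gives Eq. (6).

An additive offset $\Delta U$ is not of the form $U_\pm\eta$ with a common $\eta$. By Eq. (S7), it shifts each pulse phase by $-2\Delta U/(1+U_\pm^2)$ at first order. Using $U_+U_-=-1$, the eight shifts sum to $-8\Delta U$.

### E. Leading coefficients for uniform errors

Let $t\to(1+\epsilon)t$ and $U\to(1+\eta)U$, with $\delta=0$. In this section we drop terms containing the truncation factor $e^{-L}$. For $2t=\mu\,\mathrm{sech}\,\tau$, the Rosen-Zener solution [10] has survival and transition amplitudes

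$$
A=\frac{\Gamma(z)^2}{\Gamma(z+\mu)\Gamma(z-\mu)},\qquad|B|=|\sin\pi\mu|\,\mathrm{sech}\frac{\pi U}2,\qquad z=\frac{1+iU}2 .
$$

Expanding about $\mu=1$ and the nominal $U$ gives, through second order,

$$
\arg A=\chi+\big(2\epsilon-\eta+\tfrac12\eta^2\big)\sin\chi+\big(\tfrac14\eta^2-\epsilon\eta\big)\sin2\chi+c(U)\epsilon^2,
$$

$$
c(U)=\sum_{x=3/2,\,5/2,\dots}\frac{Ux}{(x^2+U^2/4)^2}.
$$

Paths that leave $S$ in one pulse and return in another add no phase at this order. By Eq. (S10), they contribute the real number $|B|^2$ within each pair of pulses separated by $b$, and they cancel between different pairs. Summing over the eight pulses,

$$
\Delta\theta=4[c(U_+)+c(U_-)]\,\epsilon^2+(8\epsilon\eta-2\eta^2)\sin(\theta/4). \tag{S11}
$$

Up to $O(|B|^3)$, the leakage from a block is $|B|$ times the modulus of the first line of Eq. (S10), evaluated at the perturbed parameters. To second order,

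$$
\ell_\pm=2\pi|\epsilon\sin\chi_\pm|\,\mathrm{sech}\frac{\pi U_\pm}2\;\big|2(2\epsilon-\eta)\sin\chi_\pm+\eta U_\pm b\big|,\qquad \ell\le\ell_++\ell_-. \tag{S12}
$$

For $\theta=\pi/2$ we have $U_+=0.8207$, $U_-=-1.2185$, $c(U_+)=0.304$ and $c(U_-)=-0.399$. With $(n_+,n_-)=(2,3)$, the fourth-order infidelity is at most

$$
\tfrac14\big(19.36\,\epsilon^2+63\,|\epsilon\eta|\big)^2+\tfrac3{20}\big(0.38\,\epsilon^2-3.06\,\epsilon\eta+0.765\,\eta^2\big)^2,
$$

with rounded coefficients. Only the coefficient 63 depends on $n_\pm$. This gives the last row of Table I.

For an adiabatic pulse, $\theta=\int J\,d\tau$, where $J=(U_{\rm eff}-U)/2$ and $U_{\rm eff}=\sqrt{U^2+16t^2}$ [1]. Differentiating gives $t\,\partial_tJ=J(1+U/U_{\rm eff})$, which is at least $1.58J$ for the ratios $U/t\ge2.85$ used there. Hence $|\Delta\theta|\ge2.48|\epsilon|$ and $1-F\ge0.92\epsilon^2$ at leading order. The entries $0.15\eta^2$ follow from Eq. (2) as $\sigma\to0$.

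### F. Gate angle set by the modulation phase

*Cycle and gaps.* We work at $a_0=1/2$ and $v_0=\sqrt3/8$, where the nominal eigenvalues of Eq. (S1) are $-1/4$, $1/2$ and $3/4$. Let $e_{\rm lo}$ and $e_{\rm hi}$ be the lowest and highest eigenvectors. In each stage, the slowly varying controls are smooth functions of $s=\tau/T\in[0,1]$, all of whose derivatives vanish at both ends.

Stage 1 raises $v$ from 0 to $v_0$ at $a=a_0$, and the lowest level has a gap of at least $1/2$. Stage 3 takes $a$ to $-a_0$, and stage 4 takes $v$ to 0. In these two stages the highest level has a gap of at least $1/4$.

In stage 2, $v=v_0+m(s)\cos\Phi$ with $\Phi=\varphi+T\int_0^s\omega\,ds'$. We raise $m$ to a small value $m_0$ at $\omega=0.9$, sweep $\omega$ to $1.1$, and lower $m$ to zero. Consider the Floquet operator on $2\pi$-periodic functions of $\Phi$,

$$
\mathcal K(s)=-i\omega(s)\partial_\Phi+H(s,\Phi).
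$$

At $m=0$, its eigenfunctions $e_{\rm lo}$ and $e^{-i\Phi}e_{\rm hi}$ have eigenvalues $-1/4$ and $3/4-\omega$. For every $\omega\in[0.9,1.1]$, both lie at least $0.15$ from the rest of the spectrum.

Since $|\langle e_{\rm hi}|X|e_{\rm lo}\rangle|=1/2$, the modulation couples these two functions with strength $m/2$. Their splitting is $\sqrt{(1-\omega)^2+m^2}+O(m^2)$. For sufficiently small fixed $m_0$, the lower branch is therefore simple and isolated throughout the stage. It connects $e_{\rm lo}$ to $e^{-i\Phi}e_{\rm hi}$.

Let $\gamma>0$ be the smallest of these nominal gaps, and take $\rho=\gamma/4$. Errors perturb $H$ and $\mathcal K$ by at most $\rho$ in norm, so all gaps remain at least $\gamma/2$. The endpoint identifications persist with the perturbed vectors $e_{\rm lo}$ and $e_{\rm hi}$. Because $t_1(0)=0$, the branch starts and ends exactly at $|S\rangle$.

*Adiabatic expansion.* We use the standard expansion [18] and keep track of its dependence on $\varphi$. If $(i/T)\partial_s\Psi=\mathcal K\Psi$, then $\Psi(s,\Phi(\tau))$ solves the Schrödinger equation for every $\varphi$.

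Let $w_0(s,\Phi)$ be the followed eigenfunction, normalized in the mean over $\Phi$ and with $\langle w_0,\partial_sw_0\rangle=0$. Let $\mathcal E(s)$ be its eigenvalue and $\mathcal R(s)$ the inverse of $\mathcal K-\mathcal E$ on its orthogonal complement. Define

$$
w_j=i\mathcal R\,\partial_sw_{j-1}+c_j(s)\,w_0,\qquad c_j(0)=0,
$$

where $c_j'$ is fixed by $\langle w_0,\partial_sw_j\rangle=0$. Then $(\mathcal K-\mathcal E)w_j=i\partial_sw_{j-1}$.

This is an ordinary differential equation in $\Phi$ with smooth coefficients, and the gap makes $\mathcal R$ smooth in $s$. Each $w_j$ is thus smooth in $(s,\Phi)$, with bounds that depend only on $\gamma$ and on finitely many derivatives of $H$ and $\omega$. The function

$$
\Psi_n=e^{-iT\int_0^s\mathcal E\,ds'}\sum_{j=0}^nT^{-j}w_j
$$

solves the Schrödinger equation up to a residual of pointwise size $T^{-n-1}|\partial_sw_n|$. By unitarity, it differs from the exact state by $O(T^{-n})$ after the time $T$, uniformly in $\varphi$.

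All $s$-derivatives of $\mathcal K$ vanish at $s=0$ and $s=1$. By induction on $j$, so do those of $w_j$, and $w_j=c_jw_0$ at both ends. Hence $\Psi_n$ starts at $e_{\rm lo}$ and ends at $e^{-i\Phi}e_{\rm hi}$ times a factor independent of $\varphi$. The same argument with $\mathcal K=H$ covers the other three stages, which do not involve $\varphi$. One cycle therefore acts as

$$
V_\varphi|S\rangle=Ce^{-i\varphi}|S\rangle+O(T^{-n}). \tag{S13}
$$

The factor $C$ depends on $T$ and on the errors, but not on $\varphi$. Unitarity gives $|C|=1+O(T^{-n})$.

*Cancellation.* The second cycle has $a(\tau)$ negated and modulation phase $\varphi+\theta$. By Eq. (S2), its propagator is $ZV_{\varphi+\theta}^*Z$ for the same error functions. Since $Z|S\rangle=|S\rangle$, the two cycles together give

$$
ZV_{\varphi+\theta}^*Z\,V_\varphi|S\rangle=\bar Ce^{i(\varphi+\theta)}\,Ce^{-i\varphi}|S\rangle+O(T^{-n})=e^{i\theta}|S\rangle+O(T^{-n}).
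$$

With Eq. (S4), this proves Eq. (7).
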